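\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=22mm, right=22mm, bottom=30mm]{geometry}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{\Large\textbf{A SHORT PROOF THAT BLOCK SIZES ARE UNBOUNDED}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block sets conjecture of Leader, Russell and Walters is a statement about colourings of words that arose in Euclidean Ramsey theory. Ivan, Leader and Walters proved that no single bound on the block sizes can serve for all templates, even on three letters.

We prove their theorem by one double count modulo a prime. The count shows more: for each prime $p$, a template of length $2p-1$ on three letters can be made to have all its block sizes divisible by $p$. It follows that the block sizes needed can be exponentially large in the length of the template.
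\end{abstract}

\section{Introduction}

Following Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, we call a finite Euclidean set \textit{Ramsey} if, for each $k$, all $k$-colourings of a space of high enough dimension have a colour class containing a congruent copy of it. K\v{r}\'i\v{z} \cite{K} proved that a set is Ramsey if a soluble group of isometries acts transitively on it. Leader, Russell and Walters \cite{LRW} proposed the block sets conjecture as a combinatorial way to remove the solubility assumption. (A proof that all finite transitive sets are Ramsey has recently been announced in \cite{O}; it plays no part here.)

Here are the definitions. A \textit{template} over $[m]=\{1,\dots,m\}$ is a non-decreasing word $T$ on this alphabet, of length $l$ say. Choose disjoint non-empty sets $I_1,\dots,I_l\subset[n]$, called \textit{blocks}, and fix a letter at each coordinate outside them. Each rearrangement $v$ of $T$ now gives a word in $[m]^n$, obtained by filling $I_j$ with the letter $v_j$ for every $j$. The set of all these words is a \textit{copy} of $T$. For example, the six words $ab2ca$, where $abc$ runs over the rearrangements of $123$, form a copy of $123$ with blocks $\{1,5\}$, $\{2\}$ and $\{4\}$. Thus we allow the blocks of a copy to have different sizes. If they all have size $d$, the copy is a \textit{block set of degree $d$}.

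\begin{conjecture}[\cite{LRW}]\label{bsc}
For every template $T$ over $[m]$ and every $k$, there are $n$ and $d$ for which each $k$-colouring of $[m]^n$ admits a monochromatic copy of $T$ that is a block set of degree $d$.
\end{conjecture}

On two letters, Ramsey's theorem gives this with $d=1$. On three letters, the conjecture is proved in \cite{LRW} for the templates consisting of one 1, $a$ 2's and $b$ 3's, which we write as $1\,2^a3^b$. The main result of Ivan, Leader and Walters \cite{ILW} is that templates of this form already need arbitrarily large blocks.

\begin{theorem}[{\cite[Theorem 2]{ILW}}]\label{unbounded}
For every positive integer $d$ there are a template $T$ over $[3]$ and a finite colouring of the words on $[3]$ such that every monochromatic copy of $T$, in any $[3]^n$, has a block of size greater than $d$.
\end{theorem}

Their proof, which is the only earlier one we know of, takes $T=1\,2^d3^{d^3}$ and colours by vectors in $\mathbb Z_{d+1}^{d^2+1}$ that record where the 1's lie once the 3's are deleted. It orders the blocks by their first coordinates, selects $d+1$ of them by the pigeonhole principle so as to control the fixed letters, and then tracks the colour as the 1 moves among the selected blocks.

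Our aim is to give a simpler proof. We count the occurrences of one subsequence, and add up this count over the whole copy. Modulo a suitable prime the total depends only on the sizes of the blocks, so there is no need to order the blocks, to select some of them, or to know how they interleave. The argument also improves the bounds. The blocks forced in \cite{ILW} have size about $l^{1/3}$ for a template of length $l$, while ours have size exponential in $l$.

The count draws on two known ideas. The first is the divisibility obstruction for `Go First' dice: if each of $p$ dice with $t$ faces is equally likely to roll highest, and there are no ties, then $p$ divides $t^p$. See \cite{FGHP} for such dice, and \cite[Section 4]{GHR} for this type of obstruction, its history, and the exponential bounds that it gives. Our blocks play the role of the dice. The second idea, which disposes of the fixed letters, is to sum over all $p$-subsets of a $(2p-1)$-set, so that terms involving fewer than $p$ elements vanish modulo $p$. This comes from a standard proof of the Erd\H{o}s--Ginzburg--Ziv theorem (see Alon and Dubiner \cite{AD}).

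Section 2 contains the proof of Theorem \ref{unbounded}, which uses no earlier results, and the improved bounds. In Section 3 we note that our result is sharp for the template $123$, and Section 4 has two questions.

\section{Unbounded block sizes}

Let $p$ be a prime, and put
\[T_p=1\underbrace{2\dots2}_{p-1}\underbrace{3\dots3}_{p-1}\qquad\text{and}\qquad w=1\underbrace{2\dots2}_{p-1}.\]
For $x\in[3]^n$, let $f(x)$ be the number of occurrences of $w$ as a subsequence of $x$. In other words, $f(x)$ counts the $p$-sets $J\subset[n]$ on which $x$, read from left to right, spells $w$.

Theorem \ref{unbounded} follows at once from the next statement, on taking any prime $p>d$.

\begin{theorem}\label{prime}
Colour each word $x$ on $[3]$ by the pair
\[\big(\text{number of $1$'s in }x,\ f(x)\big)\pmod p.\]
Then every block of every monochromatic copy of $T_p$ has size divisible by $p$.
\end{theorem}

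\begin{proof}
Let $B\subset[3]^n$ be a monochromatic copy of $T_p$. The single 1 of $T_p$ may be put on any of the $2p-1$ blocks, so the first part of the colour shows that all block sizes are congruent modulo $p$, say to $t$.

We use the following observation.
\begin{quote}
$(*)$ If we prescribe the letters on fewer than $p$ blocks, then the number of words of $B$ that obey the prescription is divisible by $p$.
\end{quote}
Indeed, this number is either $0$ or $\frac{(a+b+c)!}{a!\,b!\,c!}$, where $a$, $b$ and $c$ are the numbers of 1's, 2's and 3's of $T_p$ still to be placed, and we have $a,b,c<p\leq a+b+c$. In particular, prescribing nothing, we see that $p$ divides $|B|$.

Now fix a $p$-set $J\subset[n]$, and count the words of $B$ that spell $w$ on $J$. If $J$ meets $p$ different blocks, there is exactly one such word: these blocks use up the 1 and all the 2's, and the other blocks must receive 3's. If $J$ meets fewer than $p$ blocks, then spelling $w$ on $J$ is either impossible or amounts to prescribing the letters on the blocks that $J$ meets, so by $(*)$ the count is divisible by $p$.

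A set $J$ of the first kind is obtained by choosing $p$ blocks and then one point from each. So, summing over all $J$, we get
\[\sum_{x\in B}f(x)\equiv\binom{2p-1}{p}t^p\pmod p.\]
The left-hand side is $0$ modulo $p$, because $f$ is constant modulo $p$ on $B$ and $p$ divides $|B|$. But $p$ does not divide $\binom{2p-1}{p}=\frac{(p+1)\cdots(2p-1)}{(p-1)!}$. Hence $p$ divides $t$.
\end{proof}

We remark that the number of 1's was needed only to handle blocks of unequal sizes. For block sets, the $p$-colouring by $f$ alone is enough. Also, by Bertrand's postulate we may choose $d<p\leq 2d$. So Theorem \ref{unbounded} holds with a template of length less than $4d$ and at most $4d^2$ colours, compared with length $d^3+d+1$ and $(d+1)^{d^2+1}$ colours in \cite{ILW}.

One can also use several primes at once. Write $P(r)$ for the product of the primes that are at most $r+1$.

\begin{corollary}\label{primorial}
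Let $a,b\geq r\geq1$. There is a colouring of the words on $[3]$ with $P(r)^2$ colours such that every block of every monochromatic copy of $1\,2^a3^b$ has size divisible by $P(r)$.
\end{corollary}

\begin{proof}
Take the product of the colourings in Theorem \ref{prime} over all primes $p\leq r+1$. Given a block of a monochromatic copy, and such a prime $p$, choose $2p-1$ blocks including the given one. Fix the letter 2 on $a-p+1$ of the other blocks, and the letter 3 on the remaining $b-p+1$. What is left is a monochromatic copy of $T_p$, so $p$ divides the size of the given block.
\end{proof}

Note that $P(r)>r$, since every prime factor of $P(r)+1$ exceeds $r+1$. Thus Theorem \ref{unbounded} holds for $1\,2^a3^b$ whenever $a,b\geq d$, and in particular we recover it for the template $1\,2^d3^{d^3}$ used in \cite{ILW}. In fact $P(r)=e^{(1+o(1))r}$ by the prime number theorem. Taking $a=b=r$, we find that a template of length $(2+o(1))\log d$ is enough to force blocks of size greater than $d$.

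\section{The template $123$}

When $p=2$ the template $T_p$ is $123$, and $f(x)$ is the number of pairs in $x$ consisting of a 1 and a later 2. In this case divisibility is the only obstruction. To see this we combine Theorem \ref{prime} with the other result of Ivan, Leader and Walters \cite[Theorem 3]{ILW}, which we do not reprove.

Say that $d$ \textit{suffices} for a template $T$ if, for every $k$, the conclusion of Conjecture \ref{bsc} holds with this $d$ and some $n$. Their result shows that $2$ suffices for $123$.

\begin{corollary}\label{even}
A positive integer $d$ suffices for $123$ if and only if it is even.
\end{corollary}

\begin{proof}
Theorem \ref{prime} rules out odd $d$. Since $2$ suffices, it remains to check that if $d$ and $d'$ suffice then so does $d+d'$. This is the usual product argument.

Choose $n$ for degree $d$ and $k$ colours, and then $n'$ for degree $d'$ and $k^{3^n}$ colours. Given a $k$-colouring $c$ of $[3]^n\times[3]^{n'}$, colour each $y\in[3]^{n'}$ by the function $x\mapsto c(x,y)$, and find a monochromatic block set $B'$ of degree $d'$. The common function for $y\in B'$ is a $k$-colouring of $[3]^n$, so it has a monochromatic block set $B$ of degree $d$. Then $c$ is constant on $B\times B'$. Merging the $j$th blocks of $B$ and $B'$, for $j=1,2,3$, gives a block set of degree $d+d'$ inside $B\times B'$.
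\end{proof}

\section{Discussion and open problems}

The next prime gives the template $T_3=12233$. By Corollary \ref{primorial}, any degree that suffices for it is a multiple of $6$. We do not know whether the analogue of Corollary \ref{even} holds.

\begin{question}
Does degree $6$ suffice for the template $12233$?
\end{question}

Finally, our argument detects each prime factor of the block size, but says nothing about its multiplicity. It would be interesting to know whether higher powers can be forced too.

\begin{question}
Given a prime power $q$, are there a template $T$ over $[3]$ and a finite colouring of the words on $[3]$ such that every monochromatic block set with template $T$ has degree divisible by $q$?
\end{question}

\end{document}
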